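\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array,fullpage}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\cR}{\mathcal R}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bP}{\mathbf P}
\newcommand{\e}{\mathbf e}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dg}{{}^{\dagger}\!}
\newcolumntype{P}[1]{>{\raggedright\arraybackslash}p{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hyperbolizations of affine Lie algebras]{A short proof of the classification of hyperbolizations of affine Lie algebras}
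\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun, Wang and Williams proved that the denominators of exactly $81$ affine Lie algebras occur as leading Fourier--Jacobi coefficients of reflective Borcherds products of singular weight on lattices $2U\oplus L$. Their proof removes $157$ false candidates with the help of a computer. We give a proof that can be checked by hand. In the anti-symmetric case, the valence formula and the Weyl vector give a bound on the rank. All $69$ algebras on Schellekens' list attain this bound. Only eight others satisfy it, and a second use of the same bound removes them. The symmetric case rests on the positivity of affine characters.
\end{abstract}

\maketitle

\section{Introduction}

The denominator of an affine Lie algebra is a Jacobi form. In 1983, Feingold and Frenkel \cite{FF83} connected a hyperbolic extension of $\hat A_1$ with Siegel modular forms. In the 1990s, Borcherds \cite{Bor95,Bor98} constructed modular forms on $\mathrm O(l,2)$ as infinite products, some of which are denominators of Borcherds--Kac--Moody (BKM) algebras. In 2023, Sun, Wang and Williams \cite{SWW23} determined the affine denominators that extend to such products of singular weight. This paper gives a simpler proof of their result.

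\subsection{Main results}
Let $U$ be the even unimodular lattice of signature $(1,1)$, and let $L$ be an even positive definite lattice of rank $r>0$ with dual $L'$. The input of a Borcherds product $F$ on $2U\oplus L$ is a weakly holomorphic Jacobi form
$$
\phi(\tau,\z)=\sum_{n\in\ZZ,\ \ell\in L'}f(n,\ell)q^n\zeta^\ell
$$
of weight $0$ and index $L$. We say that $F$ has \emph{singular weight} if it is holomorphic of weight $r/2$. It is \emph{reflective} if the reflection in each of its zero divisors preserves $2U\oplus L$. We write $\g=\bigoplus_j\g_{j,k_j}$ for a semi-simple Lie algebra whose simple ideals $\g_j$ carry positive integral levels $k_j$. The dual Coxeter number of $\g_j$ is $h_j^\vee$, and the denominator of $\hat\g$ is $\vartheta_\g$.

The following are Theorems 1.1--1.3 of \cite{SWW23}.

\begin{theorem}\label{th:A}
Let $F$ be a reflective Borcherds product of singular weight on $2U\oplus L$ with $f(0,\ell)\ge0$ for all $\ell$. Put $a=f(-1,0)$ and $\cR=\{\ell\ne0: f(0,\ell)\neq0\}$. Then $a\in\{0,1\}$. If $L$ is the Leech lattice, then $\phi$ is the character of its vertex operator algebra and $F$ is the denominator of the fake monster algebra. Otherwise $\cR$ is the root system of a semi-simple Lie algebra $\g=\bigoplus_j\g_{j,k_j}$ of rank $r$, the leading Fourier--Jacobi coefficient of $F$ is $\vartheta_\g$, and
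\begin{equation}\label{eq:C}
C:=\frac{\dim\g}{24}-a=\frac{h_j^\vee}{k_j}\qquad\text{for all $j$}.
\end{equation}
If $a=0$, then all $k_j>1$.
\end{theorem}

The case $a=1$ is called \emph{anti-symmetric} and the case $a=0$ \emph{symmetric}.

\begin{theorem}\label{th:B}
Exactly $81$ algebras $\g$ occur in Theorem \ref{th:A}:
\begin{enumerate}
\item for $a=1$, the $69$ semi-simple entries of Schellekens' list of $V_1$ structures of holomorphic vertex operator algebras of central charge $24$;
\item for $a=0$ and $C=1$, the eight algebras of dimension $24$,
$$
A_{1,2}^8,\quad A_{2,3}^3,\quad A_{4,5},\quad A_{1,2}^3A_{3,4},\quad B_{2,3}G_{2,4},\quad A_{1,2}^2A_{2,3}B_{2,3},\quad A_{1,2}B_{3,5},\quad A_{1,2}C_{3,4};
$$
\item for $a=0$ and $C<1$, the four algebras $A_{1,16}$, $A_{1,8}^2$, $A_{1,4}^4$, $A_{2,9}$.
\end{enumerate}
\end{theorem}

The algebras in (2) label the $\mathcal N=1$ structures of the theory $F_{24}$ of $24$ free fermions \cite{HPPV21}. Those in (3) carry the exceptional modular invariants of \cite{MS89,Ver90,Gan95}.

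\begin{theorem}\label{th:C}
Each of these $81$ algebras arises from a reflective Borcherds product of singular weight whose input is a $\ZZ$-linear combination of characters of $\hat\g$ at the levels $k_j$.
\end{theorem}

Following \cite[Definition 3.1]{SWW23}, a \emph{hyperbolization} of $\hat\g$ is a BKM superalgebra with no odd real roots and with root lattice $U\oplus L'$, whose super-denominator is a Borcherds product of singular weight on $2U\oplus L$ with leading Fourier--Jacobi coefficient $\vartheta_\g$.

\begin{corollary}\label{cor:D}
Exactly these $81$ affine Lie algebras have a hyperbolization.
\end{corollary}

\subsection{Earlier work}
Most of the work lies in Theorem \ref{th:B}. Equation \eqref{eq:C} has $221+17$ solutions. In \cite{SWW23} the $157$ false ones are removed case by case. The main tool there is a list of $78$ ``forbidden'' lattices, $75$ of which are checked by machine computations with vector-valued cusp forms.

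Driscoll-Spittler, Scheithauer and Wilhelm \cite{DSW23} treat the anti-symmetric case for regular lattices of even rank and inputs with non-negative principal part. Extending results of Scheithauer \cite{Sch17} and Dittmann \cite{Dit19}, they use isotropic elements of $L'/L$ and the valence formula to bound the level. This leaves $474$ lattices, which obstruction computations reduce to $11$.

The sequel \cite{SWW26} extends the classification to Lie superalgebras. It shows that reflectivity is automatic on a canonical lattice, which shortens the existence proof, and it relates the Weyl vector to regularity. For vertex operator algebras, Schellekens' list was derived by linear programming \cite{Sch93,EMS20}, and later from an orbifold by the Weyl vector and the conjugacy classes of Conway's group \cite{ELMS21}.

\subsection{Outline of the proof}
Write $C=b/c$ in lowest terms and let $\rho$ be the Weyl vector of $\g$. The vector $c\rho$ is isotropic in $L'/L$, and its order is a multiple of an integer $N$ that depends only on $\g$. When $a=1$, the valence formula gives an explicit bound $r\le R(N,c)$.

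The method behind this bound is that of \cite{Sch17,Dit19,DSW23}, and for $c=1$ and squarefree $N$ the bound is theirs. The new point is a version, with a half-page proof, that needs no regularity, takes $c$ into account and is sharp for every algebra that occurs. Together with \eqref{eq:C} it has only $77$ solutions, which we list by hand. Applying it once more removes eight of them. No obstruction space and no list of lattices is needed.

When $a=0$, the function $\phi(\tau,0)$ is constant, so some affine character occurs in $\phi$ with negative multiplicity. We show that this forces $b=1$, which means that $\dim\g$ divides $24$.

Theorems \ref{th:A} and \ref{th:C} are proved by short versions of arguments in \cite{SWW23}, together with the reflectivity theorem of \cite{SWW26}, which we also prove. No result of these two papers is assumed. As in \cite{SWW23}, we quote the existence of the $69$ vertex operator algebras. It plays no part in the exclusion of false candidates.

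\subsection{Outline of the paper}
Section \ref{sec:pre} states the known results that we use. Section \ref{sec:root} proves Theorem \ref{th:A}, and Section \ref{sec:construct} constructs the $81$ products. The rank bound is proved in Section \ref{sec:bound}. Sections \ref{sec:anti} and \ref{sec:sym} show that no other algebra occurs.

\section{Preliminaries}\label{sec:pre}

We write $x^2=(x,x)$, $\e(t)=e^{2\pi it}$, $q=\e(\tau)$, $\xi=\e(\omega)$ and $\zeta^\ell=\e((\ell,\z))$. The reflection in $v^\perp$ is $\sigma_v$.

\subsection{Jacobi forms}
Let $J^!_{0,L}$ be the space of weakly holomorphic Jacobi forms of weight $0$ and index $L$. The coefficient $f(n,\ell)=f(n,-\ell)$ of $\phi\in J^!_{0,L}$ depends only on $\ell^2-2n$ and $\ell+L$. It is called \emph{singular} if $\ell^2>2n$. For $\beta=\ell+L$ put $\phi_\beta=\sum_nf(n,\ell)q^{n-\ell^2/2}$. In weight $-r/2$ these functions satisfy
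\begin{equation}\label{eq:Weil}
\phi_\beta|T=\e(-\beta^2/2)\,\phi_\beta,\qquad
\phi_\beta|S=\kappa\sum_{\delta\in L'/L}\e((\beta,\delta))\,\phi_\delta
\end{equation}
with a constant $\kappa\ne0$. This Weil representation factors through a finite quotient of $\Mp_2(\ZZ)$.

\subsection{Borcherds products}
Put $K=U\oplus L$ and $M=U\oplus K$. For $\alpha=(n,\ell,m)\in K\otimes\QQ$ we have $\alpha^2=\ell^2-2nm$, and we set $X^\alpha=q^n\zeta^\ell\xi^m=\e((\alpha,Z))$ with $Z=(-\omega,\z,-\tau)$. For $\alpha\in K'$ put $f(\alpha)=f(nm,\ell)$. Fix an ordering of $L'$. Write $\alpha>0$ if $m>0$, or $m=0<n$, or $m=n=0$ and $\ell<0$. Define $\varrho=(A,\rho,C)$ by
$$
A=\frac1{24}\sum_\ell f(0,\ell),\qquad \rho=\frac12\sum_{\ell>0}f(0,\ell)\ell,\qquad C=\frac1r\sum_{\ell>0}f(0,\ell)\ell^2 .
$$
By \cite[Proposition 2.6]{Gri18},
\begin{equation}\label{eq:Grit}
\sum_{\ell>0}f(0,\ell)(\ell,\z)^2=C\z^2,\qquad A-C=\sum_{n>0}\sum_\ell\sum_{t\mid n}t\,f(-n,\ell).
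\end{equation}
Suppose that $f(0,0)$ and the singular coefficients are integers. By \cite[Theorem 13.3]{Bor98} and \cite[Theorem 4.2]{Gri18},
\begin{equation}\label{eq:product}
F=X^\varrho\prod_{\alpha>0}(1-X^\alpha)^{f(\alpha)}
=\eta^{f(0,0)}\prod_{\ell>0}\Big(\frac{\vartheta(\tau,(\ell,\z))}{\eta}\Big)^{f(0,\ell)}\xi^C\,\big(1-\phi\,\xi+O(\xi^2)\big)
\end{equation}
defines a meromorphic modular form of weight $f(0,0)/2$ for the discriminant kernel of $M$. Here $\vartheta$ is the odd Jacobi theta function. The divisor of $F$ is supported on hyperplanes $v^\perp$ with $v\in M'$ primitive and $v^2>0$. For $v\in K'$ the multiplicity is $\sum_{t\ge1}f(tv)$. By the Eichler criterion \cite[Proposition 3.3]{GHS09}, every primitive $v\in M'$ is equivalent under the discriminant kernel to a vector $(n,\ell,1)\in K'$. Note that $\sigma_v$ preserves $M$ if and only if $v^2=2/d$ and $dv\in M$ for a positive integer $d$.

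If $F$ has singular weight, all exponents in its Fourier expansion are isotropic. Moreover \cite[Theorem 1.2]{WW23},
\begin{equation}\label{eq:WW}
\text{every zero $v^\perp$ of $F$ is simple, and $F\circ\sigma_v=-F$.}
\end{equation}
Indeed, for $v\in K'$ the Laplace operator kills $F$ and $F+F\circ\sigma_v$, and a solution that vanishes to second order on $v^\perp$ is zero.

\subsection{Affine Lie algebras}
We scale the root system $\cR$ of $\g=\bigoplus\g_{j,k_j}$ so that the long roots of $\g_j$ have norm $2/k_j$. Its shortest roots then have norm $2/(l_jk_j)$, where $l_j$ is the lacing number:
$$
\begin{array}{c|ccccccccc}
 &A_m&B_m&C_m&D_m&E_6&E_7&E_8&F_4&G_2\\ \hline
h^\vee&m+1&2m-1&m+1&2m-2&12&18&30&9&4\\
l&1&2&2&1&1&1&1&2&3\\
\dim&m(m+2)&m(2m+1)&m(2m+1)&m(2m-1)&78&133&248&52&14
\end{array}
$$
Let $\bQ$ be the lattice spanned by the coroots $2\ell/\ell^2$, and let $\bP$ be the dual of the root lattice. Put
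$$
\ch\g=r+\sum_{\ell\in\cR}\zeta^\ell,\qquad \vartheta_\g=\eta^r\prod_{0<\ell\in\cR}\frac{\vartheta(\tau,(\ell,\z))}{\eta},\qquad \rho=\frac12\sum_{0<\ell\in\cR}\ell .
$$
For $\z$ in the span of the roots of $\g_j$ we have $\sum_{0<\ell\in\cR}(\ell,\z)^2=(h_j^\vee/k_j)\z^2$.

Assume that $h_j^\vee/k_j=C$ for all $j$. Then $\varrho=(\dim\g/24,\rho,C)$ is isotropic by the strange formula. For a dominant integral weight $\lambda\in\bQ'$ of level $(k_j)$, define $\alpha_\lambda=(n_\lambda,\lambda,1)$ by the condition $(\varrho+\alpha_\lambda)^2=0$. Eliminating $n_\lambda$ gives
\begin{equation}\label{eq:norm}
\alpha_\lambda^2=\frac{C}{C+1}\,(\lambda-\rho/C)^2 .
\end{equation}
The affine Weyl group $\widehat W$ is generated by the reflections in the vectors $(n,\ell,0)$ with $n\in\ZZ$ and $\ell\in\cR$. The Weyl--Kac formulas for $\vartheta_\g$ and for the normalized character $\chi_\lambda$ read
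\begin{equation}\label{eq:WK}
\vartheta_\g\,\xi^C=\sum_{w\in\widehat W}\det(w)X^{w\varrho},\qquad
\vartheta_\g\,\chi_\lambda\,\xi^{C+1}=\sum_{w\in\widehat W}\det(w)X^{w(\varrho+\alpha_\lambda)} .
\end{equation}
The series $\xi\chi_\lambda$ has infinitely many terms, all with positive integral coefficients, and $X^{\alpha_\lambda}$ has coefficient $1$. By \cite[Proposition 11.4]{Kac90}, applied to each simple ideal, every other monomial $X^\alpha$ in it satisfies
\begin{equation}\label{eq:Kac}
\alpha^2\le\alpha_\lambda^2\qquad\text{and}\qquad(\varrho+\alpha)^2<0 .
\end{equation}

\subsection{Vertex operator algebras}\label{sub:VOA}
Let $V$ be a strongly rational holomorphic vertex operator algebra of central charge $24$ with $V_1=\g$ non-zero and semi-simple. Its character $\chi_V=q^{-1}+\ch\g+O(q)$ lies in $J^!_{0,\bQ}$ \cite{Zhu96,Miy00,KM12}. Each of the $69$ semi-simple entries of Schellekens' list \cite{Sch93} is realized by such a $V$. This is the work of many authors, and a uniform construction is given in \cite{MS23}.

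\section{Root systems attached to products of singular weight}\label{sec:root}

In this section $F$ and $\phi$ are as in Theorem \ref{th:A}.

\begin{lemma}\label{lem:polar}
If $f(n,\ell)\ne0$ is singular, then $\ell^2-2n=2/d$ and $d\ell\in L$ for a positive integer $d$. Moreover, one of the following holds:
\begin{enumerate}
\item $f(n,\ell)=1$ and $f(t^2n,t\ell)=0$ for all $t\ge2$;
\item $f(n,\ell)=-1$, $f(4n,2\ell)=1$, and $d=4e$ for an integer $e$ with $2e\ell\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=(n,\ell,1)$, and let $t$ be maximal with $f(tv)\ne0$. The divisor $(t^2n,t\ell,1)^\perp$ has multiplicity $f(tv)$, so $f(tv)=1$ by \eqref{eq:WW}. Reflectivity gives $t^2v^2=2/e$ and $et\ell\in L$ for some integer $e$. Put $d=t^2e$. Since $etv\in K$, the number $(etv,v)=2/t$ is an integer, so $t\le2$. If $t=2$, the multiplicity $f(v)+1$ of $v^\perp$ is $0$ or $1$, so $f(v)=-1$.
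\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
By Lemma \ref{lem:polar}, $\phi=aq^{-1}+r+\sum_{\ell\in\cR}\zeta^\ell+O(q)$ with $a\in\{0,1\}$, and $\ell^2\le2$ for $\ell\in\cR$. In particular $\cR$ is empty if $L$ is the Leech lattice.

Suppose that $\cR$ is empty. Then \eqref{eq:Grit} gives $a=1$ and $r=24$. The forms $\eta^{24}\phi_\beta$ are holomorphic of weight $0$, so they equal $1$ for $\beta=0$ and $0$ otherwise. By \eqref{eq:Weil}, $L$ is unimodular, and $\phi$ is its theta series divided by $\eta^{24}$. Thus $L$ has no roots and is the Leech lattice. The product with this input is the denominator of the fake monster algebra \cite{Bor95}.

Now let $\cR\ne\emptyset$. For $\ell\in\cR$ and $n\in\ZZ$, the form $F$ vanishes on $(n,\ell,0)^\perp$, because the $q^0$-term of $\phi$ is non-negative. The corresponding reflection preserves the exponent of $\xi$, so by \eqref{eq:WW} it negates each Fourier--Jacobi term of $F$. Taking $n=0$ and dividing the second term of \eqref{eq:product} by the first, we see that $\sigma_\ell$ fixes $\phi$ and hence $\cR$. By Lemma \ref{lem:polar} we have $2\ell/\ell^2\in L$ and $2\ell\notin\cR$, and by \eqref{eq:Grit} the set $\cR$ spans $L\otimes\QQ$. So $\cR$ is a reduced root system of rank $r$, with $\bQ\subset L\subset\bP$. The long roots of its components have norms $2/k_j$ with $k_j\in\ZZ$.

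Now \eqref{eq:Grit} becomes \eqref{eq:C}, and \eqref{eq:product} gives the leading coefficient. If $k_j=1$, a long root $\ell$ of $\g_j$ lies in $L$, so $a=f(-1,0)=f(0,\ell)=1$.
\end{proof}

We need two more facts. For $x\in L$ the integers $(\ell,x)$ and $(\ell,x)^2$ have the same parity. Summing over the positive roots and using \eqref{eq:Grit}, we get
\begin{equation}\label{eq:cong}
(\rho,x)\equiv Cx^2/2\pmod 1\qquad\text{for all $x\in L$}.
\end{equation}

\begin{lemma}\label{lem:char}
We have $\phi=\sum_\lambda f(n_\lambda,\lambda)\chi_\lambda$, summed over the dominant integral weights $\lambda$ of level $(k_j)$ with $\alpha_\lambda\in K'$. The coefficient $f(n_\lambda,\lambda)$ is singular unless $\lambda=\rho/C$, which requires $1/C\in\ZZ$.
\end{lemma}

\begin{proof}
The term $-\vartheta_\g\phi\,\xi^{C+1}$ of $F$ is anti-invariant under $\widehat W$, and its exponents are isotropic vectors in $\varrho+K'$. It is therefore a combination of alternating sums over the orbits of strictly dominant exponents, and these exponents have the form $\varrho+\alpha_\lambda$. By \eqref{eq:WK}, $\phi=\sum m_\lambda\chi_\lambda$ for some constants $m_\lambda$. By \eqref{eq:Kac}, $X^{\alpha_\lambda}$ does not occur in $\xi\chi_\mu$ for $\mu\ne\lambda$. Hence $m_\lambda=f(n_\lambda,\lambda)$. The last claim follows from \eqref{eq:norm}, since $\rho$ has inner product $1$ with each simple coroot.
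\end{proof}

\section{The construction of hyperbolizations}\label{sec:construct}

\subsection{Reflectivity}
The next statement is a case of \cite[Theorem 1.3]{SWW26}.

\begin{proposition}\label{prop:reflective}
Let $\phi\in J^!_{0,L_0}$ have $f(0,0)=\rk L_0$ and non-negative integral singular coefficients. Let $L$ be the dual of the lattice spanned by all $\ell$ that occur in $\phi$. Then $L$ is even, $\phi\in J^!_{0,L}$, and its product $F$ is reflective of singular weight on $2U\oplus L$.
\end{proposition}

\begin{proof}
Every $x\in L_0$ occurs, since $f(x^2/2,x)=f(0,0)$. So $L$ is a lattice. For $y\in L$ we have $\phi(\tau,\z+y)=\phi(\tau,\z)$. Applying $S$ gives $\phi(\tau,\z+y\tau)=q^{-y^2/2}\zeta^{-y}\phi(\tau,\z)$. Only integral powers of $q$ appear on the left, so $y^2$ is even. Thus $\phi\in J^!_{0,L}$, and $F$ is holomorphic of singular weight.

Let $\Pi\supset K$ be the group of all $y\in K\otimes\RR$ for which $F(Z+y)/F(Z)$ is constant. For primitive $\alpha>0$, the coefficient of $X^\alpha$ in $\log(X^{-\varrho}F)$ is $-f(\alpha)$. So each $y\in\Pi$ pairs integrally with $(1,0,0)$, with $(0,0,1)$, and with all $(n,\ell,1)$ such that $f(n,\ell)\ne0$. These vectors span $K'$, so $\Pi=K$.

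If $F$ vanishes on $v^\perp$ with $v\in K'$, then $\sigma_v$ preserves $\Pi$ by \eqref{eq:WW}, and hence preserves $M$. By the Eichler criterion this covers all zeros of $F$.
\end{proof}

\subsection{Proof of Theorem \ref{th:C}}
For each $\g$ we give a Jacobi form with $q^0$-term $\ch\g$ and non-negative integral singular coefficients. Proposition \ref{prop:reflective} then provides the product. By Lemma \ref{lem:char}, the input is an integral combination of characters once the coefficient belonging to $\lambda=\rho/C$ is an integer.

For $\g$ on Schellekens' list we take $\chi_V$, whose coefficients are dimensions.

The other twelve algebras have $C=1/c$ and $c\dim\g=24$. We use the inputs of \cite{SWW23}. Write the weights of $\g^{\oplus c}$ as $\pm\mu_1,\dots,\pm\mu_{12}$ with $\mu_i\ge0$. The map $\iota(\z)=((\mu_i,\z))_i$ is an isometry of $\bP$ into $\ZZ^{12}$, so it maps the even sublattice $L_0$ of $\bP$ into $D_{12}$. Let $\Theta_v$ and $\Theta_s$ be the theta series of the vector class and of one spinor class in $D_{12}'/D_{12}$. Their difference has the same multiplier as $\eta^{12}$ under $S$ and $T$. Hence
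$$
\phi=\frac1c\cdot\frac{\Theta_v-\Theta_s}{\eta^{12}}\circ\iota=\ch\g+O(q)\ \in\ J^!_{0,L_0}.
$$

Let $c=1$. Then $\phi$ has integral coefficients. Since $r/2$ of the $\mu_i$ vanish, the triple product identity and \eqref{eq:WK} give
$$
\frac{\Theta_s\circ\iota}{\eta^{12}}=2^{r/2-1}\,\frac{\vartheta_\g(2\tau,2\z)}{\vartheta_\g(\tau,\z)}=2^{r/2-1}\chi_\rho .
$$
By \eqref{eq:norm} and \eqref{eq:Kac} this series has no singular terms. So the singular coefficients of $\phi$ come from $\Theta_v$ and are non-negative.

Let $c>1$. Then $L_0=\bP$ is $\ZZ^r(c)$ with $rc=8$, or $A_2(3)$. Each of these lattices has covering radius $\sqrt2$. So every singular coefficient equals one with $\ell^2\le2$, hence with $n\le0$, and is $0$ or $1$. It remains to compute $f(1,c\rho)$. Exactly $2^{rc/2-1}$ spinor vectors of norm $3$ give the weight $c\rho=\frac12\sum\mu_i$. The vector class contributes the ways of writing $c\rho$ as a signed sum of at most three $\mu_i$. By comparing heights, there is none for $A_1^r$ and one for $A_2$. Thus $f(1,c\rho)$ is $-8/c$ or $(1-4)/3$, an integer in both cases. \qed

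\subsection{BKM superalgebras}
We deduce Corollary \ref{cor:D} from Theorem \ref{th:B} by a standard argument; compare \cite[Example 13.7]{Bor98}, \cite[Chapter 10]{SWW23} and \cite[Theorem 1.4]{SWW26}.

For a hyperbolization, the singular coefficients are multiplicities of even real roots. So Proposition \ref{prop:reflective} and Theorem \ref{th:B} apply, and $\g$ is one of the $81$ algebras.

Conversely, let $F$ be one of the products above. Call $\alpha\in K'$ a root if $\alpha\neq 0$ and $f(\alpha)\ne0$, and a real root if also $\alpha^2>0$. For a real root $\alpha$, the zeros of $F$ parallel to $\alpha^\perp$ are given by $(\alpha,Z)\in\ZZ$. So by \eqref{eq:WW} the real roots are permuted by the group $W$ that their reflections generate. For a simple real root $\delta$, comparing the products on the two sides of the wall $\delta^\perp$ gives $\sigma_\delta\varrho=\varrho+\delta$. Hence $(\varrho,\alpha)<0$ for every positive root $\alpha\notin\QQ\varrho$.

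Each $W$-orbit of exponents of $F$ contains a vector $\mu$ with $(\mu,\alpha)\le0$ for all positive roots $\alpha$. Write $\mu=\varrho+\sum\alpha_i$ with positive roots $\alpha_i$. Then $0=\mu^2-\varrho^2=\sum(\mu+\varrho,\alpha_i)$, which forces all $\alpha_i\in\QQ\varrho$. Therefore
$$
F=\sum_{w\in W}\det(w)\,w\Big(X^\varrho\prod_{\alpha\in K'\cap\,\QQ_{>0}\varrho}(1-X^\alpha)^{f(\alpha)}\Big).
$$
This is the super-denominator \cite{Ray06} of the following BKM superalgebra. Its real simple roots are the $\delta$, and they are even. Its imaginary simple roots are the $\alpha\in K'\cap\QQ_{>0}\varrho$, taken $|f(\alpha)|$ times, with parity given by the sign of $f(\alpha)$. Its roots span $K'$, as we saw in the proof of Proposition \ref{prop:reflective}. \qed

\section{A bound on the rank}\label{sec:bound}

Borrowing a term from \cite{DSW23}, we call $\psi=\sum g(n,\ell)q^n\zeta^\ell\in J^!_{0,L}$ \emph{weakly reflective} if each non-zero singular coefficient satisfies $\ell^2-2n=2/d$ and $d\ell\in L$ for some positive integer $d$. These forms make up a vector space that is stable under $\mathrm O(L)$. By Lemma \ref{lem:polar} it contains the input $\phi$ of Theorem \ref{th:A}.

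Let $c_p$ denote the largest power of the prime $p$ dividing $c$. For positive integers $N$ and $c$ put
\begin{equation}\label{eq:R}
R(N,c)=24\prod_{p^\nu\|N}\frac1{p^{\nu-1}(p+1)}\Big(1+\frac{1+(\nu-1)(1-1/p)}{c_p}\Big).
\end{equation}
Each factor is less than $1$ and decreases strictly with $\nu$. So $R(N,c)$ decreases strictly when $N$ is replaced by a proper multiple.

\begin{proposition}\label{prop:bound}
Let $\psi$ be weakly reflective. Let $\gamma\in L'$ have even norm and order $N$ in $L'/L$. Let $b$ and $c\ge1$ be integers such that
\begin{equation}\label{eq:hyp}
(\gamma,x)\equiv bx^2/2\pmod c\qquad\text{for all $x\in L$}.
\end{equation}
(For $c=1$ this is no condition.)
\begin{enumerate}
\item If $g(-1,0)\ne0$, there is a class $\beta$ such that $\psi_\beta\ne0$ and $(\beta,\gamma)$ has denominator $N$.
\item If such a class $\beta$ exists, then $r\le R(N,c)$.
\item If moreover $r=R(N,c)$, then $g(-1,0)\ne0$, and $Nc\,\beta^2\in2\ZZ$ for every such $\beta$.
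\end{enumerate}
\end{proposition}

\begin{proof}
For $(u,v)\in(\ZZ/N)^2$, let $V_{(u,v)}$ be the span of the functions
$$
\psi_{\beta,v}=\sum_{j\bmod N}\e(-jv/N)\,\psi_{\beta+j\gamma}\qquad\text{with }(\beta,\gamma)\equiv u/N\pmod 1 .
$$
By \eqref{eq:Weil},
$$
\psi_{\beta,v}|T=\e(-\beta^2/2)\,\psi_{\beta,u+v},\qquad
\psi_{\beta,v}|S=\kappa\sum_{(\delta,\gamma)\equiv v/N}\e((\beta,\delta))\,\psi_{\delta,-u}.
$$
Hence $V_{(u,v)}|h=V_{(u,v)h}$ for all $h\in\Mp_2(\ZZ)$. Only the component $\psi_0$ can contain $q^{-1}$. So if $g(-1,0)\ne0$, then $V_{(0,1)}\ne0$ and therefore $V_{(1,0)}\ne0$. This proves (1).

Next we bound the poles. Suppose that $g(n,\ell)\ne0$ with $\ell^2-2n=2/d$, and let $t$ be the denominator of $(\gamma,\ell)$. The vector $x=d\ell\in L$ has $x^2/2=d(dn+1)$, so \eqref{eq:hyp} gives $(\gamma,\ell)\in\ZZ+\frac cd\ZZ$. Thus $t_pc_p$ divides $d$ for each prime $p\mid t$. It follows that each element of $V_{(u,v)}$ is $O(q^{-\pi(u)})$, where
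$$
\pi(u)=\prod_{p\mid t}\frac1{t_pc_p},\qquad t=\frac N{\gcd(u,N)} .
$$

Let $\beta$ be as in (2). Since $N\psi_\beta=\sum_v\psi_{\beta,v}$, some $G=\psi_{\beta,v}$ is non-zero. It lies in $V_{(u,v)}$ for a pair $(u,v)$ of order $N$. Choose a normal subgroup $\Gamma$ of finite index $I$ in $\Mp_2(\ZZ)$ that fixes all $\psi_\delta$ and acts trivially on $(\ZZ/N)^2$. Then $\prod_{h\in\Gamma\backslash\Mp_2(\ZZ)}G|h$ is a non-zero weakly holomorphic modular form of level one and weight $-rI/2$. By the valence formula, its pole at infinity has order at least $rI/24$. As $h$ varies, $(u,v)h$ runs equally often through all pairs of order $N$. So $r/24$ is at most the mean of $\pi(u)$ over these pairs.

This mean is multiplicative in $N$. For $N=p^\nu$ and $1\le i\le\nu$, the proportion of pairs with $p^i\mid u$ is $1/(p^{i-1}(p+1))$. The mean is therefore
$$
\frac{p}{p+1}\cdot\frac1{p^\nu c_p}
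+\sum_{i=1}^{\nu-1}\frac{1-1/p}{p^{i-1}(p+1)}\cdot\frac1{p^{\nu-i}c_p}
+\frac1{p^{\nu-1}(p+1)},
$$
which is the factor in \eqref{eq:R}. This proves (2).

If equality holds, every $G|h$ has a pole of exactly the permitted order. A pair with first entry $0$ gives a pole of order $1$, so $g(-1,0)\ne0$. For $h=1$ we get $(\beta+j\gamma)^2/2\equiv\pi(u)\pmod1$ for some $j$, so $\beta^2/2\in\frac1{Nc}\ZZ$.
\end{proof}

\section{The classification of anti-symmetric root systems}\label{sec:anti}

Let $\g$ be as in Theorem \ref{th:A} with $a=1$, and write $C=b/c$ in lowest terms. Then
\begin{equation}\label{eq:dim}
b\mid h_j^\vee,\qquad k_j=ch_j^\vee/b,\qquad \dim\g=24(b+c)/c .
\end{equation}
Put $N_j=l_jh_j^\vee/b$ and $N=\operatorname{lcm}_jN_j$.

\begin{theorem}\label{th:rank}
We have $r\le R(N,c)$. If equality holds, then $c\rho$ has order $N$ in $L'/L$.
\end{theorem}

\begin{proof}
By \eqref{eq:cong}, the vector $\gamma=c\rho$ lies in $L'$ and satisfies \eqref{eq:hyp}. From $\varrho^2=0$ we get $\gamma^2=2b(b+c)$. A shortest simple root $\ell$ of $\g_j$ has $(\gamma,\ell)=c\ell^2/2=1/N_j$. So the order of $\gamma$ is a multiple of $N$. Now apply Proposition \ref{prop:bound} to $\phi$ and use the monotonicity of $R$.
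\end{proof}

\subsection{Solving the inequality}

\begin{lemma}\label{lem:77}
Exactly $77$ semi-simple Lie algebras satisfy \eqref{eq:dim} and $r\le R(N,c)$. They are listed in Table \ref{tab:main}.
\end{lemma}

\begin{proof}
By \eqref{eq:dim}, $c$ divides $24$. Each prime factor of $c$ also divides $N$, for the following reasons. If $c$ is even and $N$ is odd, all ideals have type $A_{2m}$, so $8\mid\dim\g$. If $3\mid c$ and $3\nmid N$, then $3\nmid l_jh_j^\vee$ for all $j$, so the table in Section \ref{sec:pre} shows that $3\mid\dim\g$. Both conclusions contradict \eqref{eq:dim}.

Since $\dim\g>24$, we have $r\ge4$. If $r=4$, then $\g$ is $F_4$, $B_4$, $C_4$, $D_4$ or $G_2^2$. For $F_4$ we get $b=7\nmid9$. The others give $R(14,2)=3$, $R(10,2)=4$, $R(6,6)=4$ and $R(12,6)=7/3$. This leaves $C_{4,10}$ and $D_{4,36}$.

Let $r\ge5$. Since $r\equiv\dim\g\pmod2$, the rank is even unless $8\mid c$. For $c_2=1,2,4,8$, the factor in \eqref{eq:R} is $\frac23,\frac12,\frac5{12},\frac38$ at $p^\nu=2$ and $\frac5{12},\frac7{24},\frac{11}{48},\frac{19}{96}$ at $p^\nu=4$. At $8$ it is $\frac14$ for odd $c$ and at most $\frac16$ otherwise. At $3$ it is $\frac12$ or $\frac13$, at $5$ it is $\frac13$, and at $7$ it is $\frac14$. At every other prime power it is at most $\frac29$. So only the following pairs remain.
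$$
\begin{array}{c|cccccccccccccc}
N&1&2&2&2&2&3&3&4&4&5&6&6&7&8\\
c&1&1&2&4&8&1&3&1&2&1&1&2&1&1\\ \hline
R(N,c)&24&16&12&10&9&12&8&10&7&8&8&6&6&6
\end{array}
$$
Call a simple type \emph{admissible} for $(N,b)$ if $b\mid h^\vee$ and $lh^\vee\mid Nb$, its rank is at most $R(N,1)$, and its dimension is at most $24(b+1)$. Every ideal of $\g$ is admissible. We first settle $N=1$ and the large values of $b$.

\emph{$N=1$.} All ideals are simply laced with Coxeter number $b$, so $\dim\g=r(b+1)$ and $r=24$. These are the $23$ Niemeier root systems \cite[Chapter 18]{CS99}.

\emph{$N=2$ and $b\ge12$.} If $c=1$, some ideal has $\dim/\rk\ge\frac32(b+1)$. The only admissible types with this property are $C_{b-1}$ and, for $b=15$, $E_8$. The first leaves dimension $59$, $36$ or $9$, too small for another ideal. The second gives $B_8E_8$. If $c>1$, then $b$ is odd and $\dim\g\le12(b+2)$. Every ideal has dimension at least $\dim B_{(b+1)/2}=\frac12(b+1)(b+2)$, so $\g$ is simple. The other types with $N_j=2$ are too large, so $\g=B_{(b+1)/2}$. Then \eqref{eq:dim} gives $(b,c)=(23,2)$.

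\emph{$N=3$ or $4$.} An ideal with $N_j=3$ is $A_{3b-1}$, $D_{3b/2+1}$, $E_6$, $E_7$, $E_8$ or $G_2$, and admissibility gives $b\in\{1,2,3,4,6,10\}$. An ideal with $N_j=4$ is $A_{4b-1}$, $C_{2b-1}$, $D_{2b+1}$ or $E_6$, and admissibility gives $b\le4$.

\emph{$N\ge5$.} If $b\ge4$, then $\dim\g/r\ge14$, so some ideal has rank at least $7$. As $r\le8$ is even and $A_1$ is not admissible, $\g$ is simple of rank $8$, and $c=1$. Then $24\mid\dim\g$ forces $\g=D_8$ and $b=4\nmid14$. So $b\le3$. For $N=5,7,8$, an admissible type with $N_j=N$ exists only if $b=1$ or $(N,b)=(5,2)$.

Table \ref{tab:main} lists the admissible types for all remaining $(N,b)$. In each row one writes $24(b+c)/c$ as a sum of the listed dimensions, subject to $r\le R(N,c)$ and $\operatorname{lcm}N_j=N$. Take for example $(N,b,c)=(2,5,1)$, the case with the most solutions. We need dimension $144$ and rank at most $16$. With $A_9$, the remaining $45$ must be $21+24$. With $D_6$, the remaining $78$ must be $21+21+36$. With neither, $\dim\g\le9r\le144$, and equality holds only for $C_4^4$. The last two columns record the outcome for every row.
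\end{proof}

\begin{table}[t]
\caption{The solutions of \eqref{eq:dim} with $r\le R(N,c)$. Dimensions are in brackets, and the levels are $k_j=ch_j^\vee/b$. The eight entries marked $\dagger$ are removed in Section \ref{sub:eight}.}\label{tab:main}
\footnotesize
\renewcommand\arraystretch{1.2}
\begin{tabular}{c|c|P{6.3cm}|P{3.6cm}|P{3.1cm}}
$N$&$b$&admissible types&$c=1$&$c>1$\\ \hline\hline
1&&\multicolumn{3}{P{13.4cm}}{$A_1^{24}$, $A_2^{12}$, $A_3^8$, $A_4^6$, $A_5^4D_4$, $D_4^6$, $A_6^4$, $A_7^2D_5^2$, $A_8^3$, $A_9^2D_6$, $D_6^4$, $A_{11}D_7E_6$, $E_6^4$, $A_{12}^2$, $D_8^3$, $A_{15}D_9$, $A_{17}E_7$, $D_{10}E_7^2$, $D_{12}^2$, $A_{24}$, $D_{16}E_8$, $E_8^3$, $D_{24}$ (all with $c=1$)}\\ \hline
2&1&$A_1[3]$&$A_1^{16}$&$A_1^{12}$ $(c=2)$, $\dg A_1^{10}$ $(c=4)$, $\dg A_1^9$ $(c=8)$\\
&2&$A_1[3]$, $A_3[15]$&$A_1^4A_3^4$&\\
&3&$A_2[8]$, $B_2[10]$, $D_4[28]$, $A_5[35]$&$A_2^2A_5^2B_2$, $B_2^4D_4^2$&$A_2^4D_4$, $B_2^6$ $(c=2)$, $\dg A_2^4B_2$ $(c=4)$\\
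&4&$A_3[15]$, $C_3[21]$, $D_5[45]$, $A_7[63]$&$A_3A_7C_3^2$, $A_3^2D_5^2$&\\
&5&$B_3[21]$, $A_4[24]$, $C_4[36]$, $D_6[66]$, $A_9[99]$&$A_4A_9B_3$, $B_3^2C_4D_6$, $C_4^4$&$A_4^2C_4$, $B_3^4$ $(c=2)$\\
&6&$D_4[28]$, $A_5[35]$, $C_5[55]$, $E_6[78]$, $D_7[91]$, $A_{11}[143]$&$A_5C_5E_6$&\\
&7&$B_4[36]$, $A_6[48]$, $C_6[78]$, $D_8[120]$&$B_4C_6^2$, $B_4^2D_8$&$B_4^3$ $(c=2)$\\
&8&$D_5[45]$, $A_7[63]$, $C_7[105]$, $D_9[153]$&$A_7D_9$&\\
&9&$F_4[52]$, $B_5[55]$, $A_8[80]$, $E_7[133]$, $C_8[136]$, $D_{10}[190]$&$B_5E_7F_4$, $C_8F_4^2$&$A_8F_4$ $(c=2)$\\
&10&$D_6[66]$, $A_9[99]$, $C_9[171]$, $D_{11}[231]$&&\\
&11&$B_6[78]$, $A_{10}[120]$, $C_{10}[210]$, $D_{12}[276]$&$B_6C_{10}$&$B_6^2$ $(c=2)$\\
&$\ge12$&see the proof of Lemma \ref{lem:77}&$B_8E_8$&$B_{12}$ $(c=2)$\\ \hline
3&1&$A_2[8]$&$A_2^6$&$\dg A_2^4$ $(c=3)$\\
&2&$A_1[3]$, $D_4[28]$, $A_5[35]$&$A_1^3A_5D_4$&$\dg A_1^4D_4$ $(c=3)$\\
&3&$A_2[8]$, $A_8[80]$&$A_2^2A_8$&\\
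&4&$G_2[14]$, $A_3[15]$, $E_6[78]$, $D_7[91]$&$E_6G_2^3$, $A_3D_7G_2$&$\dg G_2^4$ $(c=3)$\\
&6&$D_4[28]$, $A_5[35]$, $E_7[133]$&$A_5E_7$&\\
&10&$D_6[66]$, $A_9[99]$, $E_8[248]$&&\\ \hline
4&1&$A_1[3]$, $A_3[15]$&$A_1A_3^3$&\\
&2&$A_1[3]$, $A_3[15]$, $C_3[21]$, $D_5[45]$, $A_7[63]$&$A_1^3A_7$, $A_1^2C_3D_5$&\\
&3&$A_2[8]$, $B_2[10]$, $D_4[28]$, $A_5[35]$, $C_5[55]$, $E_6[78]$, $D_7[91]$&$A_2B_2E_6$&\\
&4&$A_3[15]$, $C_3[21]$, $D_5[45]$, $A_7[63]$, $C_7[105]$&$A_3C_7$&\\ \hline
5&1&$A_4[24]$&$A_4^2$&\\
&2&$A_1[3]$, $D_6[66]$&$A_1^2D_6$&\\ \hline
6&1&$A_1[3]$, $A_2[8]$, $B_2[10]$, $D_4[28]$, $A_5[35]$&$A_1A_5B_2$, $\dg B_2^2D_4$&$A_2D_4$ $(c=2)$, $\dg D_4$ $(c=6)$\\
&2&$A_1[3]$, $G_2[14]$, $A_3[15]$, $D_4[28]$, $A_5[35]$, $C_5[55]$&$A_1C_5G_2$&\\
&3&$A_2[8]$, $B_2[10]$, $D_4[28]$, $A_5[35]$, $F_4[52]$, $B_5[55]$, $A_8[80]$&&$A_2F_4$ $(c=2)$\\ \hline
7&1&$A_6[48]$&$A_6$&\\ \hline
8&1&$A_1[3]$, $A_3[15]$, $C_3[21]$, $D_5[45]$&$A_1D_5$&\\ \hline
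10&1&see the case $r=4$&&$C_4$ $(c=2)$\\ \hline
\end{tabular}
\end{table}

\subsection{Removing the last eight root systems}\label{sub:eight}
For seven of the marked algebras we apply Proposition \ref{prop:bound} to $\phi$ with $c=1$ and a different $\gamma$. Choose pairwise orthogonal roots $\ell_i$ of norm $2/d$ and put $\gamma=\sum x_i\ell_i$, with $d$ and $x_i$ as below. In each case $\sum x_i^2=d$, so $\gamma^2=2$. Let $\beta=\ell_1$, except in the last row. There we take for $\ell_1$ a long root of $B_2$, and for $\beta$ a short root with $(\beta,\ell_1)>0$. Let $t$ be the denominator of $(\beta,\gamma)$.
$$
\renewcommand\arraystretch{1.2}
\begin{array}{l|c|l|c|c|c}
\g&d&(x_i)&t&R(t,1)&r\\ \hline
A_{2,9}^4,\ \ A_{1,3}^4D_{4,9},\ \ G_{2,3}^4&9&(1,2,2)&9&16/3&8\\
D_{4,36}&36&(1,1,3,5)&18&32/9&4\\
A_{1,16}^9&16&(1,1,1,2,3)&8&6&9\\
A_{1,8}^{10}&8&(1,1,1,1,2)&4&10&10\\
A_{2,4}^4B_{2,4}&4&(1,1,1,1)&4&10&10
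\end{array}
$$
The order of $\gamma$ is a multiple of $t$, so $r\le R(t,1)$. This excludes the first three rows. In the last two rows equality holds, so $\gamma$ has order $4$. But $\phi_\beta\ne0$ and $4\beta^2=1$, contrary to Proposition \ref{prop:bound}(3).

There remains $B_{2,3}^2D_{4,6}$, with $C=1$ and $r=8=R(6,1)$. By Theorem \ref{th:rank}, $\rho\in L'$ has order $6$. The short roots $\pm\epsilon_1,\dots,\pm\epsilon_4$ of $B_2^2$ have norm $1/3$, and the long roots are $\pm\epsilon_1\pm\epsilon_2$ and $\pm\epsilon_3\pm\epsilon_4$. We have
$$
\rho=\tfrac12(3\epsilon_1+\epsilon_2+3\epsilon_3+\epsilon_4)+\rho_{D_4},
$$
and $\rho_{D_4}$ lies in the root lattice of $D_4$. So $w=\frac12(\epsilon_1+\dots+\epsilon_4)$ lies in $L'$. Also $2w/w^2=6w$ is a sum of two coroots and lies in $L$. Hence $\sigma_w\in\mathrm O(L)$, and $\psi=\phi-\phi\circ\sigma_w$ is weakly reflective with no $q^{-1}$-term. Since $\sigma_w\epsilon_2=\epsilon_2-w$ is not a root, $\psi_{\epsilon_2}\ne0$. As $(\epsilon_2,\rho)=1/6$, this contradicts Proposition \ref{prop:bound}(3) for $\gamma=\rho$.

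So at most $69$ algebras occur with $a=1$. By Section \ref{sec:construct}, the $69$ semi-simple entries of Schellekens' list do occur. This proves Theorem \ref{th:B} in the anti-symmetric case.

\section{The classification of symmetric root systems}\label{sec:sym}

Let $\g$ be as in Theorem \ref{th:A} with $a=0$, and write $C=b/c$ in lowest terms. Then $b\mid h_j^\vee$ and $\dim\g=24b/c$.

\begin{theorem}\label{th:sym}
We have $b=1$.
\end{theorem}

\begin{proof}
The function $\phi(\tau,0)$ is a holomorphic modular form of weight $0$, so it is constant. Each $\chi_\lambda(\tau,0)$ has infinitely many terms, all positive. So some coefficient $f(n,\lambda)$ in Lemma \ref{lem:char} is negative, where $n=n_\lambda$.

Suppose that $b>1$. Then this coefficient is singular, and Lemma \ref{lem:polar} gives
$$
\lambda^2-2n=\frac1{2e},\qquad 2e\lambda\in L,\qquad f(4n,2\lambda)=1 .
$$
Here $e\ge2$, since $e=1$ would give $f(4n,2\lambda)=f(-1,0)=0$. The equation $(\varrho+\alpha_\lambda)^2=0$ reads
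\begin{equation}\label{eq:simple}
(\rho,\lambda)=C(n+1)-\frac1{4e}.
\end{equation}
Substituting $x=2e\lambda$ in \eqref{eq:cong} now gives $Ce(2n+1-4en)\equiv\frac12\pmod1$. The bracket is odd. So $c$ is even, $b$ is odd, and $c$ and $2e$ contain the same power of $2$.

In particular $\dim\g$ divides $12b$. For odd $b\ge13$, every simple type with $b\mid h^\vee$ has dimension greater than $6b$ and different from $12b$. For odd $b$ with $3\le b\le11$, the types with $b\mid h^\vee$ and dimension at most $12b$ appear in the row $(2,b)$ of Table \ref{tab:main}. They give only
$$
A_{2,2}D_{4,4},\quad A_{2,2}^2B_{2,2}^2,\quad A_{4,2}C_{4,2},\quad A_{6,2}B_{4,2}\quad(c=2),\qquad A_{2,4}B_{2,4}\quad(c=4).
$$
In these cases every root norm $\ell^2$ is a power of $2$, and $(\ell,\lambda)\in\frac12\ell^2\ZZ$. So \eqref{eq:simple} shows that $e$ is a power of $2$, whence $c=2e\ge4$. Thus $\g=A_{2,4}B_{2,4}$ and $e=2$.

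For the form $\langle\,,\rangle=\frac14(\,,)$ we have $\bQ=A_2\oplus D_2$ and $\bP=A_2'\oplus\ZZ^2$, where $D_2$ is the even sublattice of $\ZZ^2$. The short roots are the vectors $(0,u/4)$ with $u\in\ZZ^2$ a unit vector. Write $4\lambda=(x,y)\in\bP$. Then $\langle x,x\rangle+\langle y,y\rangle=8n+1$. So $\langle x,x\rangle$ is an integer, which forces $x\in A_2$. Then $\langle y,y\rangle$ is odd, hence $1$ modulo $4$. So $4\mid\langle x,x\rangle$, which forces $x\in2A_2$. Moreover $y$ is congruent to a unit vector modulo $2D_2$. Therefore $2\lambda\equiv2\ell\pmod{\bQ}$ for a short root $\ell$. Since $(2\ell)^2=1=(2\lambda)^2-8n$, we get $f(0,2\ell)=f(4n,2\lambda)=1$. This is impossible, because $\cR$ is reduced.
\end{proof}

By Theorem \ref{th:sym}, $\dim\g$ divides $24$. The simple types of dimension at most $24$ are $A_1$, $A_2$, $B_2$, $G_2$, $A_3$, $B_3$, $C_3$, $A_4$, of dimensions $3$, $8$, $10$, $14$, $15$, $21$, $21$, $24$. The sums of these that divide $24$ give the twelve algebras in parts (2) and (3) of Theorem \ref{th:B}. All twelve occur by Section \ref{sec:construct}. This completes the proof of Theorem \ref{th:B}.

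\section{Remarks}

\begin{remark}
The proof that only the $69$ unmarked entries of Table \ref{tab:main} can occur uses no vertex algebra. Applied to $\chi_V$ through Proposition \ref{prop:reflective}, it reproves Schellekens' restriction on semi-simple $V_1$. The only inputs are the modularity of $\chi_V$ and the non-negativity of its integral coefficients.
\end{remark}

\begin{remark}
In \cite[Chapter 11]{SWW23}, the case $B_{2,3}^2D_{4,6}$ is excluded on the ground that $2U\oplus2D_4(3)$ has no reflective product of any weight. This appears to be an oversight. The lift \cite{Sch06} of $(\eta(\tau)\eta(2\tau)\eta(3\tau)\eta(6\tau))^{-2}$ to this lattice is weakly reflective, with singular coefficients $1,2,\frac13,\frac23$ for $d=1,2,3,6$. Three times this form therefore yields a holomorphic reflective product. Section \ref{sub:eight} does not depend on this remark, and it confirms that the case does not occur.
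\end{remark}

\end{document}
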